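\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithmic}
\usepackage[ruled,section]{algorithm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\erf}{\operatorname{erf}}

\title{Greedy Deconvolution without Separation:\\ Sharp Iteration Bounds and Exact Inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Recovery conditions for the orthogonal matching pursuit (OMP) in spike deconvolution require the peaks to be roughly a kernel width apart. We show that for a large class of severely ill-posed convolutions no such condition is needed once OMP is allowed to select additional atoms. For arbitrary positions, signs and amplitudes of $N$ peaks in $\R^d$, OMP with a continuous dictionary or on any cubic lattice reduces all correlations to a level $\tau$ above the noise within $O(N\log^{2d}(\norm{u}/\tau))$ steps, where $\norm u$ is the total mass of the source. If the peaks lie on the grid and there is no noise, they are recovered exactly, after a number of steps per peak that is polylogarithmic in the condition number.

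For the model of mass spectrometry, with peaks on the integers and a Gaussian of width $\sigma$, we prove that the worst-case number of steps is of exact order $N\sigma^4$. The bound available from restricted isometry theory is exponential in $\sigma^2$. In the presence of noise, OMP followed by thresholding finds the support up to a width $\sigma$ that is asymptotically within a factor $\sqrt2$ of the limit for any method that handles all peak patterns.
\end{abstract}

\section{Introduction}

Let $\kappa\in L^2(\R^d)$ be a real kernel of norm one, and let $Ku=\kappa*u$ act on finite complex measures $u$, with total variation norm $\norm u$. We want to reconstruct $u$ from
\[
 v^\varepsilon=Ku+\eta,\qquad \norm{\eta}_{L^2}\le\varepsilon .
\]
The main case is an impulse train $u=\sum_{y\in I}\alpha_y\delta_y$ with $|I|=N$. The dictionary consists of the atoms $\kappa_x=\kappa(\cdot-x)$, $x\in\Lambda$, where $\Lambda$ is a grid or all of $\R^d$. We study OMP~\cite{Pati} in its weak form, with a parameter $\omega\in(0,1]$. The usual algorithm is the case $\omega=1$.

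\begin{algorithm}[H]
\caption{Orthogonal Matching Pursuit with threshold $\tau\ge0$}\label{alg}
\begin{algorithmic}
\STATE Set $n:=0$, $X_0:=\emptyset$, $u_0:=0$, $r_0:=v^\varepsilon$.
\WHILE{$m_n:=\sup_{x\in\Lambda}|\ip{r_n}{\kappa_x}|>\tau$}
\STATE Choose $x_{n+1}\in\Lambda$ with $|\ip{r_n}{\kappa_{x_{n+1}}}|\ge\omega m_n$ and set $X_{n+1}:=X_n\cup\{x_{n+1}\}$.
\STATE Let $u_{n+1}$ minimize $\norm{v^\varepsilon-K\mu}$ among the measures $\mu$ on $X_{n+1}$.
\STATE Set $r_{n+1}:=v^\varepsilon-Ku_{n+1}$ and $n:=n+1$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Tropp's exact recovery condition~\cite{Tropp} guarantees that OMP never selects a wrong atom. Denis, Lorenz and Trede~\cite{DLT}, building on~\cite{DM,GN}, extended it to noisy ill-posed problems and turned it into minimal distances for mass spectrometry and holography. They found these conditions too restrictive in experiments, and they left the continuous dictionary open. There, a Gaussian kernel already forces a wrong first choice for two positive peaks. Elvira et al.~\cite{EGSH} obtain exact recovery for certain correlation functions that have a cusp at the origin, and Han et al.~\cite{HHWZ} treat separated peaks. The standard guarantees for convex methods assume separation~\cite{CF} or positivity~\cite{SRR}.

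Wrong atoms need not be fatal. By a theorem of Zhang~\cite{Zhang}, see also~\cite{CDD}, OMP succeeds after a number of steps per peak that is nearly linear in the restricted condition number. For general dictionaries, no efficient algorithm can improve this by a power, under a complexity hypothesis~\cite{LMW}. In deconvolution that condition number is exponentially large on fine grids, and it is infinite for the continuous dictionary. A different approach bounds the error by widths or entropy numbers of the dictionary~\cite{WSH,LS}. It gives fast rates on a fixed bounded window, but these deteriorate with the size of the window and do not see the number of peaks.

We prove that the mistakes of OMP are confined. The selected points repel each other, and a projection onto separated atoms acts only over a short range, although it is extremely ill-conditioned. Thus only a few atoms near each peak can ever be chosen. The number of steps per peak is polylogarithmic in the accuracy (theorem~\ref{thm_main}) or in the condition number (theorem~\ref{thm_grid}), with no hypothesis on the positions of the peaks. For the Gaussian we prove matching lower bounds (theorem~\ref{thm_lower}).

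Section~\ref{sec_loc} establishes repulsion and locality. Section~\ref{sec_rec} derives the recovery theorems for noisy data. Section~\ref{sec_ms} specializes them to mass spectrometry, and section~\ref{sec_low} contains the lower bounds.

\section{Locality of the Greedy Selection}\label{sec_loc}

We write $\hat f(\xi)=\int f(x)e^{-ix\cdot\xi}\rd x$ and include the factor $(2\pi)^{-d}$ in $\rd\xi$. Let $w=|\hat\kappa|^2$ and $G(x)=\ip{\kappa_x}{\kappa}$, so that $\hat G=w$ and $\norm{K\nu}^2=\int w|\hat\nu|^2\rd\xi$. Positive constants $c,C$ may change from line to line. They depend only on $d$, $\kappa$ and $\omega$ unless stated otherwise. A set is \emph{$q$-separated} if its distinct points have distance at least $q$.

\begin{definition}
The kernel has \emph{order} $p\ge1$ if $w=e^{-\Phi}$, where $\Phi$ is real on $\R^d$, is holomorphic on a strip $\{\xi+ia:|a|<a_0\}$, and satisfies there
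\[
 \Phi(\xi)\ge c|\xi|^p-C,\qquad |\nabla\Phi(\xi+ia)|\le C(1+|\xi|)^{p-1}.
\]
\end{definition}

Gaussians have order $2$, and so do exponentially modified Gaussians, for which $\Phi=\sigma^2\xi^2+\log(1+t^2\xi^2)$. Inversion of the Laplace transform has order $1$: in logarithmic variables the atoms $\sqrt{2s}\,e^{-st}\in L^2(0,\infty)$ become translates, with $G(x)=1/\cosh(x/2)$ and $w=2\pi/\cosh\pi\xi$. Kernels with heavy tails are added in theorem~\ref{thm_tail}.

Let $\kappa$ have order $p$. Integrating $\nabla\Phi$ gives, for $|a|<a_0$ and $W\ge1$,
\begin{gather}
 w(\xi)\ge e^{-C(1+|\xi|)^p},\qquad |w(\xi+ia)|\le Ce^{-c|\xi|^p},\label{eq_size}\\
 |w(\xi+ia)-w(\xi)|\le\tfrac13w(\xi)\qquad\text{if }|\xi|\le W,\ |a|\le cW^{1-p}.\label{eq_flat}
\end{gather}
A shift of contour shows that $e^{a\cdot x}G(x)$ has Fourier transform $w(\xi+ia)$.

The first estimate is of a well-known type, cf.~\cite{Ingham,NW}.

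\begin{proposition}\label{prop_ing}
Let $0<q\le1$ and let $\nu=\sum c_z\delta_z$ have finite, $q$-separated support. Then
\begin{equation}\label{eq_ing}
 \norm{K\nu}^2\ge e^{-Cq^{-p}}\sum|c_z|^2 .
\end{equation}
For all $c_0,\theta>0$ there is a $C_0$, independent of $q$ and $\nu$, such that
\begin{equation}\label{eq_high}
 \int_{|\xi|>C_0/q}e^{-c_0|\xi|^p}|\hat\nu|^2\rd\xi\le\theta\norm{K\nu}^2 .
\end{equation}
\end{proposition}

\begin{proof}
Take a smooth $\varphi\ge0$ supported in $\{|x|<1/2\}$ with $\norm\varphi_{L^2}=1$, and put $f=\nu*\varphi(\cdot/q)$. The translates have disjoint supports, so $\norm f^2=q^d\sum|c_z|^2$ and $\norm{\nabla f}=q^{-1}\norm{\nabla\varphi}\norm f$. Hence half of the energy of $\hat f=q^d\hat\varphi(q\,\cdot)\hat\nu$ lies in $\{|\xi|\le C/q\}$. This gives $\int_{|\xi|\le C/q}|\hat\nu|^2\rd\xi\ge cq^{-d}\sum|c_z|^2$, and~\eqref{eq_ing} follows from~\eqref{eq_size}.

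Since $|\hat\varphi|\ge c$ on the unit ball, we also have $\int_{|\xi|\le1}|\hat\nu|^2\rd\xi\le Cq^{-d}\sum|c_z|^2$. By modulation this holds on every ball of radius one. Sum over a covering of $\{|\xi|>C_0/q\}$ and compare with~\eqref{eq_ing} to get~\eqref{eq_high}.
\end{proof}

For a finite set $X$ let $\Pi_X$ be the orthogonal projection onto the span of $\{\kappa_x:x\in X\}$. Define the real measure $\mu_y$, equal to $\delta_y$ minus a measure on $X$, by $K\mu_y=(1-\Pi_X)\kappa_y$. Put
\[
 G_X(x,y)=\ip{(1-\Pi_X)\kappa_y}{\kappa_x}=(G*\mu_y)(x),\qquad P_X(y)=G_X(y,y)^{1/2}\le1 .
\]
The kernel $G_X$ is symmetric and vanishes if one argument lies in $X$.

We bound $G_X$ by conjugating with an exponential weight, following Combes and Thomas~\cite{CT}. General estimates for inverse matrices give a decay rate that depends on the condition number, see~\cite{DMS} and, for Gaussians, \cite{SS}. We avoid this loss by using the \emph{relative} bound~\eqref{eq_flat}. For Sobolev kernels, localization at the natural scale was obtained by other means in~\cite{HNW}.

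\begin{proposition}[Locality]\label{prop_loc}
Let $X$ be finite and $q$-separated, $q\le1$, and let $\ell=Cq^{1-p}$ with $C$ large. Then
\begin{equation}\label{eq_loc}
 |G_X(x,y)|\le Ce^{-|x-y|/\ell}\qquad\text{for all }x,y\in\R^d .
\end{equation}
Moreover, for $|a|\le1/\ell$ the measure $\nu=e^{a\cdot(\,\cdot\,-y)}\mu_y$ satisfies
\begin{equation}\label{eq_weight}
 \int\big(w(\xi)+|w(\xi+ia)|\big)|\hat\nu(\xi)|^2\rd\xi\le C .
\end{equation}
\end{proposition}

\begin{proof}
We may assume $y\notin X$. Since $G*\mu_y$ vanishes on $X$,
\begin{align*}
 P_X(y)^2&=\int e^{2a\cdot(x-y)}(G*\mu_y)(x)\rd\mu_y(x)\\
 &=\iint e^{a\cdot(x-x')}G(x-x')\rd\nu(x')\rd\nu(x)=\int w(\xi+ia)|\hat\nu|^2\rd\xi .
\end{align*}
Put $E=\norm{K\nu}^2$ and $D=\int|w(\xi+ia)-w(\xi)||\hat\nu|^2\rd\xi$. The identity gives $E\le1+D$.

Write $\nu=\delta_y-\nu'$ with $\nu'$ supported on $X$. Then $|\hat\nu|^2\le2+2|\hat\nu'|^2$ and $\norm{K\nu'}^2\le2+2E$. By~\eqref{eq_size} and~\eqref{eq_high}, for $W=C_0/q$ with $C_0$ large, the region $|\xi|>W$ contributes at most $(1+\norm{K\nu'}^2)/12\le1/4+E/6$ to $D$. Now choose $\ell$ so that~\eqref{eq_flat} applies with this $W$. Then $|\xi|\le W$ contributes at most $E/3$. Thus $D\le1/4+E/2$, so $E\le5/2$ and $D\le3/2$. This proves~\eqref{eq_weight}.

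Finally,
\[
 e^{a\cdot(x-y)}G_X(x,y)=\int w(\xi+ia)\hat\nu(\xi)e^{ix\cdot\xi}\rd\xi
\]
is bounded by the Cauchy--Schwarz inequality, \eqref{eq_size} and~\eqref{eq_weight}. Take $a$ of length $1/\ell$ in the direction of $x-y$.
\end{proof}

The algorithm provides the required separation by itself. The reason is a Bernstein inequality, as in the familiar spacing estimates for Leja and Fekete points. Put $\rho_n(x)=\ip{r_n}{\kappa_x}$ for $x\in\R^d$, and let $\norm{\cdot}_\infty$ denote the supremum over $\R^d$. Note that $\rho_n$ vanishes on $X_n$, so no point is selected twice.

\begin{proposition}[Repulsion]\label{prop_rep}
Let $\Lambda=\R^d$ or $\Lambda=h\Z^d$. There is a constant $c_1\in(0,1]$ with the following property. If $\lambda\ge1$ and $\norm{\rho_n}_\infty\ge e^{-\lambda}\norm{r_n}$ at a step of algorithm~\ref{alg}, then
\[
 \dist(x_{n+1},X_n)\ge q:=c_1\lambda^{-1/p}.
\]
\end{proposition}

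\begin{proof}
Split $\rho_n$ by a smooth frequency cutoff that equals one on $\{|\xi|\le W\}$ and vanishes for $|\xi|\ge2W$, where $W=C\lambda^{1/p}$. The gradient of the low part is at most $CW\norm{\rho_n}_\infty$. The gradient of the high part is at most $\norm{r_n}(\int_{|\xi|>W}|\xi|^2w\rd\xi)^{1/2}\le e^{-\lambda}\norm{r_n}$. So for small $c_1$,
\[
 \norm{\nabla\rho_n}_\infty\le C\lambda^{1/p}\norm{\rho_n}_\infty\le\frac{\omega}{2\sqrt d\,q}\norm{\rho_n}_\infty .
\]
If $\Lambda=h\Z^d$ with $h\ge q$, the claim is trivial. Otherwise every point is within $\sqrt d\,q$ of $\Lambda$, so $m_n\ge\norm{\rho_n}_\infty/2$ and $|\rho_n(x_{n+1})|\ge\omega\norm{\rho_n}_\infty/2$. The gradient bound shows that $\rho_n$ has no zero at distance less than $q$ from $x_{n+1}$.
\end{proof}

\section{Error Bounds and Exact Recovery in the Presence of Noise}\label{sec_rec}

The first theorem covers any source that is concentrated in $N$ clusters. Its constants do not depend on the grid.

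\begin{theorem}[Deconvolution without separation]\label{thm_main}
Let $\kappa$ have order $p$, and let $\Lambda=\R^d$ or $\Lambda=h\Z^d$. Let $u$ be a finite measure whose support $I$ is covered by $N$ balls of radius one. Let $\tau>0$, $\tau\ge2\varepsilon/\omega$, and put $\lambda=\log(e+\norm u/\tau)$. Then algorithm~\ref{alg} stops after
\[
 n\le CN\lambda^{2d}
\]
steps. The selected points are $c\lambda^{-1/p}$-separated and lie within distance $C\lambda^{2-1/p}$ of $I$. If $I\subset\Lambda$, the output satisfies
\begin{equation}\label{eq_err}
 \norm{K(u_n-u)}\le2\varepsilon+\sqrt{\tau\norm u}.
\end{equation}
\end{theorem}

\begin{proof}
Before the algorithm stops we have $\norm{\rho_n}_\infty>\tau\ge e^{-\lambda}(\norm u+\tau)\ge e^{-\lambda}\norm{r_n}$. By proposition~\ref{prop_rep}, all sets $X_n$ are $q$-separated with $q=c_1\lambda^{-1/p}$.

Put $s_n=(1-\Pi_{X_n})Ku$ and
\[
 \rho^0_n(x)=\ip{s_n}{\kappa_x}=\int G_{X_n}(x,y)\rd u(y).
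\]
Then $|\rho_n-\rho_n^0|\le\varepsilon$. As long as the algorithm runs, $\varepsilon\le\omega m_n/2$, and hence
\begin{equation}\label{eq_pick}
 |\rho_n^0(x_{n+1})|\ge\omega m_n/2>\omega\tau/2 .
\end{equation}
By~\eqref{eq_loc} the left side is at most $C\norm ue^{-\dist(x_{n+1},I)/\ell}$ with $\ell=C\lambda^{1-1/p}$. Thus $\dist(x_{n+1},I)\le C\lambda^{2-1/p}$. A ball of radius $1+C\lambda^{2-1/p}$ contains at most $C\lambda^{2d}$ points of a $q$-separated set. This bounds the number of steps.

If $I\subset\Lambda$, then at the last step
\[
 \norm{s_n}^2=\ip{r_n}{Ku}-\ip{\eta}{s_n}\le\tau\norm u+\varepsilon\norm{s_n},
\]
so $\norm{s_n}\le\varepsilon+\sqrt{\tau\norm u}$. Since $K(u-u_n)=s_n-\Pi_{X_n}\eta$, we get~\eqref{eq_err}.
\end{proof}

\begin{remark}
Let $I\subset\Lambda$. For exact data the norms $\norm{r_n}$ decrease, so applying the theorem with every $\tau$ gives
\begin{equation}\label{eq_rate}
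 \norm{r_n}\le C\norm u\exp\big(-c(n/N)^{1/(2d)}\big).
\end{equation}
For $0<\varepsilon<\norm u$ and $\tau=2\varepsilon/\omega$, combine~\eqref{eq_err} with~\eqref{eq_size}. This bounds the $L^2$ norm of $\hat u_n-\hat u$ on $\{|\xi|^p\le c\log(\norm u/\varepsilon)\}$ by $C\varepsilon^{1/4}\norm u^{3/4}$. So the source is reconstructed on a band of the same order as the band on which $\norm u\,|\hat\kappa|$ exceeds the noise level.
\end{remark}

On a discrete dictionary the recovery is exact, and the number of steps is independent of the amplitudes. The grid may be nonuniform or bounded.

\begin{theorem}[Exact inversion]\label{thm_grid}
Let $\kappa$ have order $p$, and let $\Lambda\subset\R^d$ be $h$-separated, $h\le1$. Let $\Gamma$ be the least constant with
\[
 \max_x|\nu(\{x\})|\le\Gamma\sup_{\Lambda}|G*\nu|
\]
for all finitely supported measures $\nu$ on $\Lambda$. Then $\Gamma\le e^{Ch^{-p}}$.

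Let $u=\sum_{y\in I}\alpha_y\delta_y$ with $I\subset\Lambda$, $|I|=N$, and let $\tau\ge2\varepsilon/\omega$. Then algorithm~\ref{alg} stops after at most $CNh^{-2pd}$ steps, and every coefficient of $u_n-u$ has modulus at most $\Gamma(\tau+\varepsilon)$. In particular, $u_n=u$ if $\tau=\varepsilon=0$.
\end{theorem}

\begin{proof}
Let $\ell=Ch^{1-p}$ as in proposition~\ref{prop_loc}. Let $\nu$ have finite support in $\Lambda$, let $y\in\supp\nu$, and put $X=\supp\nu\setminus\{y\}$. Then
\[
 \nu(\{y\})P_X(y)^2=\int(G*\mu_y)\rd\nu=\int(G*\nu)\rd\mu_y .
\]
By~\eqref{eq_ing}, $P_X(y)^2\ge e^{-Ch^{-p}}$. By~\eqref{eq_ing} and~\eqref{eq_weight}, $|\mu_y(\{x\})|\le e^{Ch^{-p}}e^{-|x-y|/\ell}$ for all $x$. Summing over $\Lambda$ gives $\norm{\mu_y}\le e^{Ch^{-p}}$, and hence the bound on $\Gamma$.

Consider a step of the algorithm, and let $\rho_n^0$ be as in the previous proof. It equals $G*\nu$, where $\nu$ is $u$ minus a measure on $X_n$. Therefore
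\begin{equation}\label{eq_amp}
 \max_{y\in I\setminus X_n}|\alpha_y|\le\Gamma(m_n+\varepsilon)\le2\Gamma m_n .
\end{equation}
The points of $I\cap X_n$ do not contribute to $\rho_n^0$. From~\eqref{eq_pick}, \eqref{eq_loc} and~\eqref{eq_amp} we get
\[
 \frac{\omega m_n}2\le C\Gamma m_n\sum_{y\in I}e^{-|x_{n+1}-y|/\ell}
 \le C\Gamma m_n(\ell/h)^de^{-\dist(x_{n+1},I)/(2\ell)} .
\]
Hence $\dist(x_{n+1},I)\le Ch^{1-2p}$. At most $CNh^{-2pd}$ points of $\Lambda$ are this close to $I$. At the last step $|G*(u-u_n)|\le\tau+\varepsilon$ on $\Lambda$, which gives the error bound.
\end{proof}

For a kernel with a heavy tail, $w$ is not analytic. The algorithm is still local, because the tail acts only on low frequencies, and those are controlled by the current correlations.

\begin{theorem}[Heavy tails]\label{thm_tail}
Let $w_*$ be the power spectrum of a real kernel of order $p$, not necessarily normalized. Suppose that
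\[
 w=w_*M,\qquad M=1+\sqrt{w_*}\,\hat\beta\ge c_0>0,\qquad\int(1+|x|)^{d/2}|\beta(x)|\rd x<\infty,
\]
with $\beta$ real and even. Then theorem~\ref{thm_main} holds for $\kappa$ with $\Lambda=\R^d$.
\end{theorem}

\begin{proof}
Since $w\le Cw_*$, proposition~\ref{prop_rep} remains valid, and $X=X_n$ is $q$-separated with $q=c_1\lambda^{-1/p}$. Only the bound on $\dist(x_{n+1},I)$ needs a new proof.

Put $L=C_2q^{1-p}$ with $C_2$ large, and let $\beta_L=\beta\chi_{\{|x|\le L\}}$, $M_L=1+\sqrt{w_*}\hat\beta_L$ and $w_L=w_*M_L$. Then $M_L\ge c_0/2$. For $|a|\le\delta/L$ we have $|M_L(\xi+ia)-M_L(\xi)|\le C\delta$. Fix $\delta$ so that this is at most $c_0/20$, and put $\ell=L/\delta$. For $|a|\le1/\ell$, the function $w_L$ satisfies~\eqref{eq_size} with constants independent of $L$. For large $C_2$ it also satisfies the inequality in~\eqref{eq_flat} on $\{|\xi|\le C_0/q\}$. So the proof of proposition~\ref{prop_loc} applies to $w_L$.

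Let $G_L$ and $\kappa_*$ have Fourier transforms $w_L$ and $\sqrt{w_*}$. Let $\mu_x$ be the measure of section~\ref{sec_loc}, formed with $w_L$. By~\eqref{eq_weight} and Plancherel's theorem, $\norm{e^{a\cdot(\,\cdot\,-x)}(\kappa_**\mu_x)}_{L^2}\le C$ for $|a|\le1/\ell$. Taking $a$ along the coordinate axes and using the Cauchy--Schwarz inequality gives
\[
 \norm{\kappa_**\mu_x}_{L^1}\le C\ell^{d/2}.
\]
By Wiener's lemma, $1/M$ is the Fourier transform of a finite measure $\varpi$. Hence $G=G_L+\kappa_**(\beta-\beta_L)*\varpi*G$.

Write $\rho_n^0=G*\nu$, where $\nu$ is $u$ minus a measure on $X$. Both $\rho_n^0$ and $G_L*\mu_x$ vanish on $X$, so
\[
 \rho_n^0(x)=\int\rho_n^0\rd\mu_x=\int(G_L*\mu_x)\rd u+\int\big(\kappa_**(\beta-\beta_L)*\varpi*\rho_n^0\big)\rd\mu_x .
\]
The first term is at most $C\norm ue^{-\dist(x,I)/\ell}$ in modulus. The second is at most $CL^{d/2}\norm{\beta-\beta_L}_{L^1}\norm{\rho_n^0}_\infty$. Here $\norm{\rho_n^0}_\infty\le2m_n$, and $L^{d/2}\norm{\beta-\beta_L}_{L^1}\to0$ as $L\to\infty$. So for large $C_2$ the second term is at most $\omega m_n/4$. Now~\eqref{eq_pick} gives $\dist(x_{n+1},I)\le C\ell\lambda$, as before.
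\end{proof}

\begin{remark}
The theorems fail for band-limited kernels. Bernstein's inequality then gives $\norm{\nabla\rho_n}_\infty\le C\norm{\rho_n}_\infty$ at every step. By the proof of proposition~\ref{prop_rep}, the selected points keep a fixed distance. On a finer lattice, two neighboring peaks are therefore never both selected.
\end{remark}

\section{Resolution Bounds for Mass Spectrometry}\label{sec_ms}

In the model of~\cite{DLT} we have $d=1$, $\Lambda=\Z$, $\kappa(x)=(\pi\sigma^2)^{-1/4}e^{-x^2/(2\sigma^2)}$ and $G(x)=e^{-x^2/(4\sigma^2)}$. If neighboring peaks are allowed, the condition given there forces $4e^{-1/(4\sigma^2)}<1$, that is $\sigma<0.43$, however small the noise is. The condition number of the Gram matrix grows like $e^{\pi^2\sigma^2}$, and the bound of~\cite{Zhang} is exponential in $\sigma^2$ as well.

\begin{theorem}\label{thm_ms}
Let $\sigma\ge1$ and $\omega=1$, and let $u$ have $N$ peaks on $\Z$ with smallest amplitude $\alpha_{\min}=\min_{y\in I}|\alpha_y|$.
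\begin{enumerate}
\item[(i)] For exact data and $\tau=0$, OMP recovers $u$ in at most $CN\sigma^4$ steps. For $N\ge2$ and large $\sigma$, some such $u$ requires $cN\sigma^4$ steps. The constants are absolute.
\item[(ii)] If $\varepsilon\le\sigma e^{-\pi^2\sigma^2}\alpha_{\min}$ and $\tau=2\varepsilon$, then OMP stops after at most $CN\sigma^4$ steps. The support $I$ is exactly the set on which the coefficients of $u_n$ exceed $\alpha_{\min}/2$ in modulus.
\end{enumerate}
\end{theorem}

\begin{proof}
A dilation turns the model into $G(x)=e^{-x^2/2}$ and $\Lambda=h\Z$ with $h=1/(\sqrt2\sigma)$. The upper bounds on the number of steps follow from theorem~\ref{thm_grid}. The lower bound is theorem~\ref{thm_lower}(i) below.

Put $Q=e^{-1/(4\sigma^2)}$. By Jacobi's triple product, the symbol of the Gram matrix is
\[
 g(\xi)=\sum_jQ^{j^2}e^{ij\xi}=\prod_{k\ge1}(1-Q^{2k})\,|1+Q^{2k-1}e^{i\xi}|^2 .
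\]
So the Fourier coefficients of $1/g$ alternate in sign, and $\Gamma\le1/g(\pi)$. Poisson summation gives $g(\pi)\ge4\sqrt\pi\,\sigma e^{-\pi^2\sigma^2}$. The coefficient error is thus at most $3\varepsilon\Gamma<\alpha_{\min}/2$.
\end{proof}

\begin{remark}[The resolution limit]
Let $\sigma\ge2$, $m=\lceil\sigma^4\rceil$ and $\nu=\binom{2m}m^{-1}\sum_{|j|\le m}(-1)^j\binom{2m}{m+j}\delta_j$. Write $\xi=k\pi+\theta$ with $k$ odd and $|\theta|\le\pi$. Then $|\hat\nu(\xi)|^2\le4me^{-m\theta^2/2}$ and $\sigma^2\xi^2+m\theta^2/2\ge\pi^2k^2(\sigma^2-2)$. Hence $\norm{K\nu}\le C\sigma^{5/2}e^{-\pi^2\sigma^2/2}$.

The trains $u=2\sum_{0<|j|\le m}\delta_j$ and $u+\nu$ have amplitudes at least one and different supports. As $S=\alpha_{\min}/\varepsilon\to\infty$, no method can therefore identify all supports beyond $\sigma=(1+o(1))\pi^{-1}\sqrt{2\log S}$. By theorem~\ref{thm_ms}, OMP does so up to $\sigma=\pi^{-1}\sqrt{\log S}$. This comparison concerns arbitrary peak patterns. We make no optimality claim for clusters of a few peaks.
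\end{remark}

\begin{remark}[Lorentz and Voigt profiles]
These line shapes have $w=c\,e^{-\sigma^2\xi^2-\gamma|\xi|}$ with $\sigma\ge0$ and $\gamma>0$. Take $w_*=c\,e^{-\sigma^2\xi^2-\gamma\xi\erf(b\xi)}$ with $b>\sigma$. It has order $1$ if $\sigma=0$ and order $2$ otherwise, and $M=w/w_*$ is bounded below. The function $(M-1)/\sqrt{w_*}$ is continuous, is smooth up to $0$ from either side, and decays rapidly with its derivatives. Two integrations by parts give $\beta(x)=O(|x|^{-2})$. So theorem~\ref{thm_tail} applies, and $CN\log^2(e+\norm u/\tau)$ steps suffice.
\end{remark}

\section{Lower Bounds for Gaussian Deconvolution}\label{sec_low}

In this section $G(x)=e^{-|x|^2/2}$ and $\varepsilon=0$. The bounds hold for every admissible choice of the points $x_n$.

\begin{theorem}\label{thm_lower}\
\begin{enumerate}
\item[(i)] Let $d=1$, $\tau=0$ and $\Lambda=h\Z$ with $h$ small. Every train consisting of two neighboring peaks requires at least $ch^{-4}$ steps. For every $N\ge2$, some train with $N$ peaks requires at least $cNh^{-4}$ steps.
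\item[(ii)] Let $d=1$, $\tau=0$ and $\Lambda=\R$. For every $n\ge1$ there is a $\Delta>0$ such that $u=\delta_0+i\delta_\Delta$ gives $\norm{r_n}\ge e^{-C\sqrt n}$.
\item[(iii)] Let $d\ge1$, let $\tau>0$ be small, and let $N\le1/\tau$. There are a lattice $\Lambda=h\Z^d$ and a train of $N$ unit peaks off this lattice that require at least $cN\log^{2d}(1/\tau)$ steps.
\end{enumerate}
\end{theorem}

Thus theorem~\ref{thm_grid} and the rate~\eqref{eq_rate} have the right exponents for $d=1$, and theorem~\ref{thm_main} has the right exponent in every dimension. Parts (i) and (ii) rest on the following statement, which does not refer to the algorithm.

\begin{proposition}\label{prop_many}
Let $d=1$ and $0<b\le1$. There are $W_0,c>0$, depending only on $b$, such that the following holds for $W\ge W_0$. If $X\subset\R$ is finite and $(1/W)$-separated, $y_0\notin X$, and
\begin{equation}\label{eq_hyp}
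 \sup_{x\in\R}|G_X(x,y_0)|\le e^{-bW^2}P_X(y_0),
\end{equation}
then $X$ has at least $cW^4$ points in $[y_0,y_0+W^3]$.
\end{proposition}

The idea is that normalized residual correlations lose at most a constant factor over each distance $W$ on which $P_X$ is very small. So~\eqref{eq_hyp} forces $P_X$ to be small over a distance of order $W^3$, and this takes about $W$ points per unit length.

\begin{proof}
Constants may depend on $b$, and $W$ is large.

\smallskip\noindent\emph{Step 0: notation and classical facts.}
Let $H$ be the Hilbert space with reproducing kernel $G(x-y)$. Its norm is given by $\norm f^2=\int|\hat f|^2/w\rd\xi$. For every $\zeta\in\R$, its elements are the functions
\begin{equation}\label{eq_fock}
 f(\zeta+x)=e^{-x^2/2}\sum_{k\ge0}a_k\frac{x^k}{\sqrt{k!}},\qquad\norm f^2=\sum_k|a_k|^2<\infty .
\end{equation}
For $Z\subset X$ let $H_Z$ be the subspace of functions that vanish on $Z$. Its reproducing kernel is $G_Z$, and $P_Z(s)$ is the maximum of $|f(s)|$ over its unit ball. Put
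\[
 Q_Z(x)=\prod_{z\in Z}(x-z),\qquad J_Z(x,y)=\frac{G_Z(x,y)}{Q_Z(x)Q_Z(y)},\qquad
 \gamma_Z(x,y)=\frac{J_Z(x,y)}{\sqrt{J_Z(x,x)J_Z(y,y)}} .
\]
The function $J_Z$ is real analytic on $\R^2$. It is positive on the diagonal, because $Q_Z(x)e^{-x^2/2}\in H_Z$ has simple zeros. So $\gamma_Z$ is continuous.

The Gaussian is strictly totally positive~\cite{Karlin}: $\det(G(x_i-y_j))>0$ for increasing sequences $(x_i)$ and $(y_j)$. Moreover, a nontrivial combination of $k+1$ translates has at most $k$ real zeros, counted with multiplicity. The minors of $G_Z$ are quotients of such determinants, and the factors $Q_Z$ cancel the signs that arise from sorting. Hence $J_Z(s,x)>0$ for $s\in\R$ and $x\notin Z$, and the ordered $2\times2$ minors of $J_Z$ are nonnegative. It follows that:
\begin{itemize}
\item $|G_Z(x,y)|=\gamma_Z(x,y)P_Z(x)P_Z(y)$ and $0\le\gamma_Z\le1$;
\item for $y<x$ outside $Z$, the quotient $J_Z(\cdot,y)/J_Z(\cdot,x)$ is nonincreasing;
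\item $\gamma_Z(y,s)\le\gamma_Z(y,x)\gamma_Z(x,s)$ for $y\le x\le s$, so $\gamma_Z(y,\cdot)$ is nonincreasing on $[y,\infty)$.
\end{itemize}

We also use the two-constants theorem in the following form. There is an absolute $\vartheta\in(0,1)$ such that:
\begin{itemize}
\item[(P)] If $F$ is holomorphic with $|F|\le M$ for $|z|<2R$, and $|F|\le\theta M$, $\theta\le1$, on a compact subset $E$ of $[-R,R]$ of measure at least $R/2$, then $|F|\le\theta^\vartheta M$ for $|z|\le R$.
\end{itemize}
Indeed, the Green potential of $R^{-1}\chi_E\rd s$ in the larger disc is bounded above by an absolute constant, and it is bounded below by one on the smaller disc. Compare a multiple of it with $\log(M/|F|)$.

\smallskip\noindent\emph{Step 1: deleting a point.}
For $t\in Z\subset X$ and $s\in\R$ we claim
\begin{equation}\label{eq_del}
 P_Z(s)\ge c\min\{1,|s-t|/W\}\,P_{Z\setminus t}(s).
\end{equation}
We may assume $s\notin Z$. Put $Z'=Z\setminus t$ and $f=G_{Z'}(\cdot,t)=G*\nu$, where $\nu$ is supported on $Z$. For $|a|\le1/W$, inequality~\eqref{eq_high} gives
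\[
 \norm{e^{ia\cdot}f}^2=\int w|\hat\nu|^2e^{a\xi+a^2/2}\rd\xi\le C\norm f^2 .
\]
Take $a=1/\max\{W,|s-t|\}$. The function $f\sin(a(\cdot-s))$ lies in $H_{Z'\cup\{s\}}$, and evaluating it at $t$ gives $P_{Z'\cup\{s\}}(t)\ge c\min\{1,|s-t|/W\}P_{Z'}(t)$. Finally $P_{Z'\cup\{s\}}(t)P_{Z'}(s)=P_Z(s)P_{Z'}(t)$, since the square of either side is the determinant of $G_{Z'}$ on $\{s,t\}$. This proves~\eqref{eq_del}.

\smallskip\noindent\emph{Step 2: an identity with nonnegative terms.}
Let $y<x$ lie outside $Z$. Put $f_y=G_Z(\cdot,y)$, and let $L_t=G_{Z\setminus t}(\cdot,t)/P_{Z\setminus t}(t)^2$, $t\in Z$, be the Lagrange functions. The operator $f\mapsto f'+sf$, in the variable $s$, has the eigenfunctions $G(\cdot-t)$ with eigenvalues $t$. So $f_y'+(\cdot-y)f_y$ is a combination of the $G(\cdot-t)$, $t\in Z$, and equals its own interpolant:
\begin{equation}\label{eq_ode}
 f_y'(x)+(x-y)f_y(x)=\sum_{t\in Z}f_y'(t)L_t(x).
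\end{equation}
The same formula holds with $y=x$. Now $f_y$ is a nonzero multiple of $gf_x$, where
\[
 g(s)=\frac{J_Z(s,y)J_Z(x,x)}{J_Z(s,x)J_Z(x,y)}=\frac{\gamma_Z(y,s)}{\gamma_Z(s,x)\gamma_Z(y,x)} .
\]
The function $g$ is nonincreasing, with $g(x)=1$ and $g'(x)=\partial_x\log\gamma_Z(y,x)$. Insert $gf_x$ into~\eqref{eq_ode}, subtract the case $y=x$, and divide by $f_x(x)$. The result is
\begin{equation}\label{eq_sum}
 x-y+g'(x)=\sum_{t\in Z}(g(t)-1)\phi_t,\qquad\phi_t=\frac{f_x'(t)L_t(x)}{P_Z(x)^2}.
\end{equation}
Since $J_Z$ and $J_{Z\setminus t}$ are positive at $(t,x)$, the sign of $\phi_t$ is that of $Q_Z'(t)^2Q_Z(x)^2/(x-t)$. So \emph{every term of the sum is nonnegative}.

This has two consequences. First, $g'(x)\ge-(x-y)$, and integration gives
\begin{equation}\label{eq_short}
 \gamma_Z(y,x)\ge e^{-(x-y)^2/2}.
\end{equation}
Second, the sum is at most $x-y$, because $g'(x)\le0$. Letting $s\to t$ in~\eqref{eq_del}, and using $P_{Z\setminus t}\ge P_Z$, we find
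\[
 |f_x'(t)|\ge\frac cW\gamma_Z(t,x)P_Z(x)P_{Z\setminus t}(t),\qquad
 |L_t(x)|\ge\gamma_{Z\setminus t}(t,x)\frac{P_Z(x)}{P_{Z\setminus t}(t)} .
\]
Therefore
\[
 g(t)|\phi_t|\ge\frac cW\,\frac{\gamma_Z(y,t)\gamma_{Z\setminus t}(t,x)}{\gamma_Z(y,x)} .
\]
Let $T$ be a nonempty subset of $Z\cap(y,x)$. If $g(t)\le2$ for some $t\in T$, then $\gamma_Z(y,x)\ge\gamma_Z(y,t)/2$. Otherwise~\eqref{eq_sum} gives $\sum_{t\in T}g(t)|\phi_t|\le2(x-y)$. In both cases
\begin{equation}\label{eq_split}
 \gamma_Z(y,x)\ge c\min\Big\{1,\frac{|T|}{W(x-y)}\Big\}\min_{t\in T}\gamma_Z(y,t)\gamma_{Z\setminus t}(t,x).
\end{equation}
By continuity, \eqref{eq_short} and~\eqref{eq_split} also hold if $x$ or $y$ lies in $Z$.

\smallskip\noindent\emph{Step 3: the interval on which $P_X$ is small.}
The hypothesis says that $P_X(x)\gamma_X(y_0,x)\le e^{-bW^2}$ for all $x$. Let $Y=[y_0,x_*]$ be the longest interval of length at most $W^3$ on which $P_X\le e^{-bW^2/2}$. By~\eqref{eq_short}, $|Y|\ge\sqrt b\,W$. Call $Z\subset X$ \emph{admissible} if $|X\setminus Z|\le W$, and put $R=\sqrt{\vartheta b}\,W/4$.

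We claim that for admissible $Z$, $\zeta\in Y$ and $f\in H_Z$ with $\norm f=1$, the coefficients in~\eqref{eq_fock} satisfy
\begin{equation}\label{eq_coef}
 \sum_{k\le R^2}|a_k|^2\le\tfrac14 .
\end{equation}
At points of $Y$ with distance at least $1/W$ from $X\setminus Z$, repeated use of~\eqref{eq_del} gives $P_Z\le(CW^2)^WP_X\le e^{-bW^2/4}$. These points fill a subset of $[\zeta-R,\zeta+R]$ of measure at least $R-2\ge R/2$. The function $F(z)=\sum a_kz^k/\sqrt{k!}$ satisfies $|F(z)|\le e^{|z|^2/2}$. So (P) gives
\[
 |F(z)|\le e^{2R^2-\vartheta bW^2/4}=e^{-2R^2}\qquad\text{for }|z|\le R .
\]
For $k\le R^2$ we have $\sqrt{k!}\le R^k$, so Cauchy's estimate yields $|a_k|\le e^{-2R^2}$. This proves~\eqref{eq_coef}.

Since $\norm{(\cdot-\zeta)f}^2=\sum(k+1)|a_k|^2$, we obtain
\begin{equation}\label{eq_hardy}
 \norm{(\cdot-\zeta)f}\ge\tfrac R2\norm f\qquad(f\in H_Z,\ \zeta\in Y).
\end{equation}
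We also obtain a density bound, for a large constant $C_3$ and $L_0=C_3W$:
\begin{itemize}
\item[(D)] Every open subinterval of $Y$ of length $L_0$ contains more than $R^2$ points of each admissible $Z$.
\end{itemize}
Suppose that the interval with center $\zeta$ does not. Then there is a unit vector $f_0\in H$, with $a_k=0$ for $k>R^2$, that vanishes at the points of $Z$ in this interval. By the Cauchy--Schwarz inequality, $|f_0(\zeta+x)|^2\le2^{R^2}e^{-x^2/2}$. The lower bound~\eqref{eq_ing} for the Gram matrix of $Z$ gives
\[
 \dist(f_0,H_Z)^2\le e^{CW^2}\sum_{z\in Z}|f_0(z)|^2\le e^{CW^2}2^{R^2}\,CWe^{-L_0^2/8}<\tfrac12
\]
for large $C_3$. But~\eqref{eq_coef} implies $\dist(f_0,H_Z)^2\ge3/4$. This proves (D).

\smallskip\noindent\emph{Step 4: short distances.}
We claim that for admissible $Z$,
\begin{equation}\label{eq_base}
 \gamma_Z(y,x)\ge c\qquad\text{if }y,x\in Y,\ 0\le x-y\le3L_0 .
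\end{equation}
We use the standard expansion for a left-invertible operator, cf.~\cite{CD}. Fix $\zeta\in Y\setminus Z$ and put $e_\zeta=G_Z(\cdot,\zeta)/P_Z(\zeta)$. For $f\in H_Z$, the function $f-\ip f{e_\zeta}e_\zeta$ vanishes at $\zeta$. By~\eqref{eq_fock}, its quotient $Sf$ by $(\cdot-\zeta)$ lies in $H_Z$, and $\norm S\le2/R$ by~\eqref{eq_hardy}. Iterating $f=\ip f{e_\zeta}e_\zeta+(\cdot-\zeta)Sf$ gives
\[
 f=e_\zeta F_f\ \text{ on }[\zeta-R/4,\zeta+R/4],\qquad F_f(z)=\sum_{k\ge0}\ip{S^kf}{e_\zeta}(z-\zeta)^k .
\]
Here $|F_f|\le2\norm f$ on the disc $|z-\zeta|\le R/4$. In particular $|e_\zeta|\le P_Z\le2|e_\zeta|$ on the interval.

Now take $f=G_Z(\cdot,y)/P_Z(y)$ with $y\le\zeta$, $y\notin Z$. Then $\gamma_Z(y,s)\le|F_f(s)|\le2\gamma_Z(y,s)$ on the interval. By monotonicity, $|F_f|\le2\gamma_Z(y,\zeta)$ on $[\zeta,\zeta+R/8]$. Applying (P) with radius $R/8$ gives
\[
 \gamma_Z(y,s)\le2\gamma_Z(y,\zeta)^\vartheta\qquad\text{for }\zeta-R/8\le s\le\zeta .
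\]
By continuity this holds for all $y\le\zeta$ in $Y$. At most $1+24L_0/R\le C$ such steps lead from $x$ to $y$. Since $\gamma_Z(y,y)=1$, this proves~\eqref{eq_base}.

\smallskip\noindent\emph{Step 5: long distances.}
Let $[y,x]\subset Y$ have length greater than $3L_0$, and let $Z$ be admissible. By (D), the middle third of the interval contains at least $cW(x-y)$ points of $Z$. By~\eqref{eq_split}, one of them satisfies
\[
 \gamma_Z(y,x)\ge c\,\gamma_Z(y,t)\,\gamma_{Z\setminus t}(t,x).
\]
Start with $Z=X$ and the interval $Y$, and split in this way until all pieces have length at most $3L_0$. The depth of the recursion is at most $1+\log_{3/2}W^3\le W$, so all sets that occur are admissible. Each split creates pieces of length at least $L_0$, so there are at most $1+|Y|/L_0$ final pieces. With~\eqref{eq_base} we get
\[
 \gamma_X(y_0,x_*)\ge\exp(-C-C|Y|/W).
\]
If $|Y|<W^3$, then $P_X(x_*)=e^{-bW^2/2}$ by maximality, and hence $\gamma_X(y_0,x_*)\le e^{-bW^2/2}$. So $|Y|\ge cW^3$ in any case. By (D), $Y$ contains at least $cW^4$ points of $X$.
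\end{proof}

\begin{proof}[Proof of theorem~\ref{thm_lower}]
(i) By theorem~\ref{thm_grid}, every peak is eventually selected. Put $W=1/h$ and $\lambda=c_1^2W^2/4$, so that $q=2h$ in proposition~\ref{prop_rep}. Consider the step at which the second point $t$ of a neighboring pair is selected, and write $X=X_n$. Since $\dist(t,X)=h<q$, that proposition gives
\begin{equation}\label{eq_last}
 \norm{\rho_n}_\infty<e^{-\lambda}\norm{r_n}.
\end{equation}
If there are only two peaks, then $r_n=\alpha_t(1-\Pi_X)\kappa_t$. So~\eqref{eq_last} implies~\eqref{eq_hyp} with $y_0=t$ and $b=c_1^2/8$. Hence $n\ge ch^{-4}$.

For general $N$, place two peaks of amplitude $\theta^i$ at $iD$ and $iD+h$, for $i=1,\dots,\lfloor N/2\rfloor$. Here $D\in h\Z$ is large and $\theta>0$ is small, both depending on $h$. If $N$ is odd, add a single peak in the next position of this pattern. Suppose that $t$ completes the $i$-th pair, and let $j\le i$ be the first pair that is not contained in $X$. By~\eqref{eq_amp}, $m_n\ge\theta^j/(2\Gamma)$. If $j<i$, then~\eqref{eq_loc} gives
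\[
 |\rho_n(t)|\le C\theta^je^{-(D-h)/\ell}+4\theta^{j+1}<\omega m_n,
\]
which is impossible. So $j=i$, and $\theta^{-i}r_n$ differs from $(1-\Pi_X)\kappa_t$ by at most $4\theta$ in norm. By~\eqref{eq_ing}, $P_X(t)\ge e^{-CW^2}$. For small $\theta$, inequality~\eqref{eq_last} therefore again implies~\eqref{eq_hyp} with $b=c_1^2/8$. Each of the disjoint intervals $[t,t+W^3]$ thus contains $ch^{-4}$ selected points.

(ii) Put $\lambda=C_4\sqrt n$ with $C_4$ large, $q=c_1\lambda^{-1/2}$, $W=1/q$ and $\Delta=q/2$. We show by induction that $X_j$ is $q$-separated for $j\le n$. Suppose that $X=X_j$ is, with $j<n$. It cannot contain both peaks, so
\[
 \norm{r_j}^2=P_X(0)^2+P_X(\Delta)^2>0,\qquad|\rho_j|^2=G_X(\cdot,0)^2+G_X(\cdot,\Delta)^2 .
\]
If $\norm{\rho_j}_\infty<e^{-\lambda}\norm{r_j}$, then~\eqref{eq_hyp} holds with $b=c_1^2/2$ at the peak where $P_X$ is larger. This gives $j\ge cW^4\ge n$ for large $C_4$, a contradiction. So proposition~\ref{prop_rep} applies, and $X_{j+1}$ is $q$-separated.

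One of the two peaks has distance at least $q/4$ from $X_n$. By~\eqref{eq_ing}, $\norm{r_n}\ge e^{-C/q^2}\ge e^{-C\sqrt n}$.

(iii) First let $d=1$ and $h\le1$. Let $(\alpha_j)$ be the summable solution of $\sum_j\alpha_jG(x-jh)=G(x-h/2)$, $x\in h\Z$. Its generating function $\sum_j\alpha_je^{i(j-1/2)\xi}$ is the quotient $\theta_2(\xi/2)/\theta_3(\xi/2)$ of theta functions with nome $e^{-h^2/2}$. This is a multiple of the Jacobi function $\operatorname{cd}$, whose Fourier series~\cite[\S22.11]{DLMF} gives
\[
 |\alpha_j|=\frac{A_h}{\sinh(|j-\frac12|h^2/2)}
\]
with $A_h$ independent of $j$. The equation at $x=0$ shows that $\max|\alpha_j|\ge ch$, so $A_h\ge ch^3$. Hence $|\alpha_j|\ge e^{-Ch^{-2}}$ for $|j|\le h^{-4}$.

In dimension $d$, let $u$ consist of $N$ unit peaks in $(h/2,\dots,h/2)+\Lambda$, sufficiently far apart. Sums of tensor products of the above sequence give a finite measure $u^*$ on $\Lambda$ with $G*u^*=G*u$ on $\Lambda$. At least $Nh^{-4d}$ of its coefficients have modulus at least $e^{-Ch^{-2}}$.

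When the algorithm stops, $|G*(u^*-u_n)|\le\tau$ on $\Lambda$. The inequality defining $\Gamma$ extends to finite measures on $\Lambda$ by approximation. So the coefficients of $u^*$ and $u_n$ differ by at most $e^{Ch^{-2}}\tau$. For $h^{-2}=c\log(1/\tau)$ with $c$ small, all these $Nh^{-4d}$ points must have been selected.
\end{proof}

\section{Conclusion and Future Prospects}

For the kernels considered here, separation of the peaks is needed to prevent wrong atoms, but not for the success of OMP. Without it the algorithm pays a polylogarithmic factor, and for Gaussian peaks on a one-dimensional grid this factor is of exact order $\sigma^4$.

Several questions remain. For $d\ge2$, our lower bound uses peaks off the grid. The proof for peaks on the grid relies on total positivity, and we do not know whether exact recovery then needs $h^{-4d}$ steps per peak. Spectra with zeros, which include the kernel of particle holography in~\cite{DLT}, are not covered, since the relative bound~\eqref{eq_flat} fails at a zero. Finally, with the continuous dictionary we control the reconstruction on a frequency band, and we do not identify individual positions. It would be useful to know how the selected points should be merged to estimate them.

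\begin{thebibliography}{99}
\small
\bibitem{CF} E.~J. Cand\`es and C.~Fernandez-Granda. Towards a mathematical theory of super-resolution. \emph{Comm. Pure Appl. Math.} 67 (2014), 906--956.
\bibitem{CDD} A.~Cohen, W.~Dahmen and R.~DeVore. Orthogonal matching pursuit under the restricted isometry property. \emph{Constr. Approx.} 45 (2017), 113--127.
\bibitem{CT} J.~M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34 (1973), 251--270.
\bibitem{CD} M.~J. Cowen and R.~G. Douglas. Complex geometry and operator theory. \emph{Acta Math.} 141 (1978), 187--261.
\bibitem{DMS} S.~Demko, W.~F. Moss and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.} 43 (1984), 491--499.
\bibitem{DLT} L.~Denis, D.~A. Lorenz and D.~Trede. Greedy solution of ill-posed problems: error bounds and exact inversion. \emph{Inverse Problems} 25 (2009), 115017.
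\bibitem{DM} C.~Dossal and S.~Mallat. Sparse spike deconvolution with minimum scale. In \emph{Proc. SPARS}, 2005.
\bibitem{EGSH} C.~Elvira, R.~Gribonval, C.~Soussen and C.~Herzet. When does OMP achieve exact recovery with continuous dictionaries? \emph{Appl. Comput. Harmon. Anal.} 51 (2021), 374--413.
\bibitem{GN} R.~Gribonval and M.~Nielsen. Beyond sparsity: recovering structured representations by $\ell^1$ minimization and greedy algorithms. \emph{Adv. Comput. Math.} 28 (2008), 23--41.
\bibitem{HHWZ} Y.~Han, Z.~Huang, Y.~Wang and R.~Zhang. Performance analysis of OMP in super-resolution. arXiv:2208.09111.
\bibitem{HNW} T.~Hangelbroek, F.~J. Narcowich and J.~D. Ward. Kernel approximation on manifolds I: bounding the Lebesgue constant. \emph{SIAM J. Math. Anal.} 42 (2010), 1732--1760.
\bibitem{Ingham} A.~E. Ingham. Some trigonometrical inequalities with applications to the theory of series. \emph{Math. Z.} 41 (1936), 367--379.
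\bibitem{Karlin} S.~Karlin. \emph{Total Positivity}, vol.~I. Stanford University Press, 1968.
\bibitem{LS} Y.~Li and J.~W. Siegel. Entropy-based convergence rates of greedy algorithms. arXiv:2304.13332.
\bibitem{LMW} H.~Lin, V.~Mirrokni and D.~P. Woodruff. The condition-number barrier in sparse least squares. arXiv:2608.02588.
\bibitem{NW} F.~J. Narcowich and J.~D. Ward. Norms of inverses and condition numbers for matrices associated with scattered data. \emph{J. Approx. Theory} 64 (1991), 69--94.
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, chapter 22.
\bibitem{Pati} Y.~C. Pati, R.~Rezaiifar and P.~S. Krishnaprasad. Orthogonal matching pursuit: recursive function approximation with applications to wavelet decomposition. In \emph{Proc. 27th Asilomar Conf.}, 1993.
\bibitem{SRR} G.~Schiebinger, E.~Robeva and B.~Recht. Superresolution without separation. arXiv:1506.03144.
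\bibitem{SS} T.~Schlumprecht and N.~Sivakumar. On the sampling and recovery of bandlimited functions via scattered translates of the Gaussian. arXiv:0803.4344.
\bibitem{Tropp} J.~A. Tropp. Greed is good: algorithmic results for sparse approximation. \emph{IEEE Trans. Inform. Theory} 50 (2004), 2231--2242.
\bibitem{WSH} T.~Wenzel, G.~Santin and B.~Haasdonk. Analysis of target data-dependent greedy kernel algorithms: convergence rates for $f$-, $f\cdot P$- and $f/P$-greedy. arXiv:2105.07411.
\bibitem{Zhang} T.~Zhang. Sparse recovery with orthogonal matching pursuit under RIP. \emph{IEEE Trans. Inform. Theory} 57 (2011), 6215--6221.
\end{thebibliography}

\end{document}
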